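\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
 \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}
\title{Lebesgue points by sorting oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
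In this note, we give a short proof of a theorem of Karak and Koskela on
Lebesgue points of a function that satisfies a $Q$-Poincar\'e inequality in a
$Q$-doubling space with a chain condition. The proof consists of listing the
mean oscillations along one chain of balls in decreasing order. Besides the
gauges $\log^{1-Q-\epsilon}(1/t)$ of the original theorem, it covers all gauges
that satisfy an integral condition. A separate example shows that the integral
condition of the euclidean theory is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}

A function in $W^{1,n}(\mathbb{R}^n)$, $n\ge2$, can be unbounded, but its
integral averages converge at all but very few points. The exceptional set has
capacity zero, and therefore Hausdorff $h$-measure zero whenever
\begin{equation}\label{euclid}
\int_0^1 h(t)^{1/(n-1)}\,\frac{dt}{t}<\infty;
\end{equation}
see \cite[Theorem 5.1.13]{AH96}. The model gauge is
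$h(t)=\log^{1-n-\epsilon}(1/t)$ for small $t$.

In a metric space $(X,d)$ with a doubling measure $\mu$, the role of $n$ is
played by an exponent $Q$ for which
\begin{equation}\label{doubling}
\frac{\mu(B(y,s))}{\mu(B(x,r))}\ge\frac1C\Big(\frac sr\Big)^Q
\qquad\text{for all }x\in X,\ y\in B(x,r),\ 0<s\le r.
\end{equation}
The space is then called \emph{$Q$-doubling}. Let $u$ be integrable on balls
and let $g\ge0$ be measurable. The pair $(u,g)$ satisfies the
\emph{$Q$-Poincar\'e inequality} if, for some $C>0$ and $\lambda\ge1$ and for
all balls $B$,
\begin{equation}\label{PI}
\dashint_B|u-u_B|\,d\mu\le
C\diam(B)\Big(\dashint_{\lambda B}g^Q\,d\mu\Big)^{1/Q}.
\end{equation}
If $X$ is complete and \eqref{PI} holds for all functions and their upper
gradients, the route through capacities is still available, by \cite{KL02},
\cite{BO05} and \cite{KZ08}; this is explained in \cite{KK15a}. Karak and
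Koskela \cite[Theorem B]{KK15a} showed that one can do without completeness and
with just one pair $(u,g)$.

\begin{theoremA}[Karak--Koskela]
Let $Q>1$, $\epsilon>0$ and $h(t)=\log^{1-Q-\epsilon}(1/t)$. Let $(X,d,\mu)$ be
a $Q$-doubling space with the chain condition of Definition \ref{chain}, and let
$(u,g)$ satisfy \eqref{PI} with $g\in L^Q(X)$. Then $u$ agrees $\mu$-almost
everywhere with a function $\tilde u:X\to\mathbb{R}$ such that
\[
\tilde u(x)=\lim_{r\to0}\dashint_{B(x,r)}u\,d\mu
\]
for all $x$ outside a set $E$ with $H^h(E)=0$.
\end{theoremA}

Our purpose is to give a simpler proof. As in \cite{KK15a}, we telescope along a
chain of balls $B_i$ that shrinks to $x$, a device that goes back to Haj\l asz
and Koskela \cite{HK00}. If $\omega_i$ is the mean oscillation of $u$ on $B_i$,
one needs $\sum_i\omega_i<\infty$, whereas the hypotheses give
\[
\sum_{i\ge k}\omega_i^Q\le c\,k^{1-Q-\epsilon}.
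\]
The resulting bound for the single term $\omega_k^Q$ is too weak by a factor
$k$. In \cite{KK15a} this is overcome by a weighted H\"older inequality and a
lemma on series, which is proved by summation by parts and applied with two
auxiliary exponents. The companion paper \cite{KK15b} shortens the proof of that
lemma and keeps the scheme. We know of no other published proof.

The observation of this note is that the order of the balls has no bearing on
the convergence of $\sum_i\omega_i$. Among the $2k$ largest of the $\omega_i$,
at least $k$ have index $i\ge k$. So the $Q$th power of the $2k$th largest is at
most $c\,k^{-Q-\epsilon}$, and the missing factor has been gained. This count
replaces the H\"older inequality, the weights and the series lemma. We also need
no second gauge or comparison theorem for Hausdorff measures, no reverse
doubling \cite[Lemma 3.6]{KK15a}, and no reduction to dyadic radii. Of the
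subchain lemma \cite[Lemma 3.5]{KK15a} we keep only the idea of taking the first
ball that lies in $B(x,r)$.

The count itself is classical. It is the standard way to compare the tails of a
sequence with its decreasing rearrangement in nonlinear approximation
\cite{DeV98}, and it proves Copson's inequality \cite[Theorem 345]{HLP52} with a
non-sharp constant.

The same proof gives Theorem A for every gauge with
\begin{equation}\label{ours}
\int_0^{1/2}\Big(\frac{h(t)}{\log(1/t)}\Big)^{1/Q}\frac{dt}{t}<\infty,
\end{equation}
for instance for $h(t)=\log^{1-Q}(1/t)\,(\log\log(1/t))^{-Q-\epsilon}$. Karak
and Koskela left open whether the euclidean condition \eqref{euclid} suffices in
the setting of Theorem A. It does not.

\begin{theoremB}
For each $Q>1$ there are a space $X$ and a pair $(u,g)$ as in Theorem A, and a
gauge $h$ that satisfies \eqref{euclid} with $n=Q$, such that the averages
$u_{B(x,r)}$ have no limit as $r\to0$ for all $x$ in a set of positive
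$H^h$-measure.
\end{theoremB}

Section 2 fixes the notation and recalls a density estimate, and Section 3
proves Theorem A. The example for Theorem B is built in the appendix and plays
no part in that proof.

\section{Notation and preliminaries}

The measure $\mu$ is Borel regular and \emph{doubling}: all balls have positive
finite measure, and $\mu(2B)\le C\mu(B)$. Balls are open and come with a center
and a radius, and $\lambda B(x,r)=B(x,\lambda r)$. We write
\[
u_B=\dashint_Bu\,d\mu=\frac1{\mu(B)}\int_Bu\,d\mu,\qquad
\omega(u,B)=\dashint_B|u-u_B|\,d\mu,\qquad
\nu(A)=\int_Ag^Q\,d\mu .
\]
For balls $D\subset B$ we have
\begin{equation}\label{sub}
|u_D-u_B|\le\dashint_D|u-u_B|\,d\mu\le\frac{\mu(B)}{\mu(D)}\,\omega(u,B).
\end{equation}

A \emph{gauge} is a continuous non-decreasing function $h$ on $[0,\infty)$ that
vanishes exactly at $0$. Let $H^h_\delta(E)$ be the infimum of
$\sum_jh(\diam B_j)$ over all countable covers of $E$ by balls of diameter at
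most $\delta$, and let $H^h(E)=\lim_{\delta\to0}H^h_\delta(E)$. Only the values
of $h$ near $0$ matter.

We use two textbook facts \cite[Theorems 1.2 and 1.8]{Hei01}. By the
\emph{covering theorem}, a family of balls with bounded radii has a disjoint
subfamily $\{B_j\}$ such that the balls $5B_j$ cover the union of the family. By
\emph{Lebesgue's theorem}, $u_{B(x,r)}\to u(x)$ as $r\to0$ for $\mu$-almost
every $x$.

The following estimate is standard; compare \cite[Section 2.4.3]{EG92}.

\begin{lemma}\label{density}
If $h$ is a gauge and $\nu(X)<\infty$, then $H^h(E)=0$ for
\[
E=\Big\{x\in X:\ \limsup_{r\to0}\frac{\nu(B(x,r))}{h(10r)}=\infty\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$. Each point of $E$ is the center of a ball $B$ of radius
$r<\delta/10$ with $h(10r)<\delta\,\nu(B)$. Choose disjoint balls $B_j$ of this
kind such that the balls $5B_j$ cover $E$. They are countable in number, since
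$\nu(B_j)>0$. Thus $H^h_\delta(E)\le\delta\sum_j\nu(B_j)\le\delta\,\nu(X)$, and
we let $\delta\to0$.
\end{proof}

\section{Proof of Theorem A}

Telescoping along the concentric balls $B(x,2^{-i})$ only reaches the gauges
$\log^{-Q-\epsilon}(1/t)$; see \cite[Section 3]{KK15a}. The remaining power of
the logarithm comes from using balls with bounded overlap. These are supplied by
the following hypothesis, which is \cite[Definition 3.1]{KK15a}.

\begin{definition}\label{chain}
The space $X$ has the \emph{chain condition} if to each $\lambda\ge1$ there
correspond $M\ge1$ and $m\in(0,1]$ with this property. Given $x\in X$ and
$0<R<\diam(X)/8$, one can find balls $B_i$, $i\ge0$, such that
\begin{enumerate}
\item $B_0$ does not meet $B(x,R)$;
\item $\diam(B_i)/M\le\dist(x,B_i)\le M\diam(B_i)$;
\item $\dist(x,B_i)\le MR\,2^{-mi}$;
\item $B_i\cap B_{i+1}$ contains a ball $D_i$ with $B_i\cup B_{i+1}\subset MD_i$;
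\item $\sum_i\chi_{\lambda B_i}\le M$ on $X$.
\end{enumerate}
\end{definition}

\begin{proof}[\textbf{Proof of Theorem A}]
We may assume that $X$ has more than one point. Let $E$ be the set in Lemma
\ref{density} and fix $x\notin E$. We write $\omega(B)=\omega(u,B)$. Constants
$c$ may depend on $x$, but not on $i$, $k$ or $r$. A ball $B$ with center in
$B(x,1)$ and radius at most $1$ has $\diam(B)^Q\le c\,\mu(B)$ by
\eqref{doubling}. For such balls \eqref{PI} gives
\begin{equation}\label{osc}
\omega(B)^Q\le c\,\nu(\lambda B).
\end{equation}

Fix one chain $B_i=B(y_i,r_i)$ for $x$, with $\lambda$ as in \eqref{PI}, and put
$d_i=\dist(x,B_i)$. By (2), all points of $B_i$ are within distance $(1+M)d_i$
of $x$. Consecutive balls meet, so $d_i\le(1+M)d_{i+1}$. As $d_0>0$ by (1), all
$d_i$ are positive. In particular $x\notin B_i$, and hence
\begin{equation}\label{size}
d_i/(2M)\le r_i\le d(x,y_i)\le(1+M)d_i .
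\end{equation}
Together with (3), this shows that $\lambda B_i\subset B(x,c2^{-mi})$.

\emph{The averages converge along the chain.} By \eqref{osc}, (5) and the
assumption $x\notin E$, we have for all large $k$
\begin{equation}\label{tail}
\sum_{i\ge k}\omega(B_i)^Q\le c\,\nu\big(B(x,c2^{-mk})\big)
\le c\,h(c2^{-mk})\le c\,k^{1-Q-\epsilon}.
\end{equation}
In particular $\omega(B_i)\to0$, so we can list the positive terms of this
sequence as $a_1\ge a_2\ge\cdots$, adding zeros if the list is finite. At most
$k$ of the numbers $a_1,\dots,a_{2k}$ come from $B_0,\dots,B_{k-1}$. Therefore
\begin{equation}\label{count}
k\,a_{2k}^Q\le\sum_{i\ge k}\omega(B_i)^Q .
\end{equation}
It follows that $a_{2k+1}\le a_{2k}\le c\,k^{-1-\epsilon/Q}$, and so
$\sum_i\omega(B_i)=\sum_ka_k<\infty$. By (4), doubling and \eqref{sub},
\[
|u_{B_i}-u_{B_{i+1}}|\le|u_{B_i}-u_{D_i}|+|u_{D_i}-u_{B_{i+1}}|
\le c\,\big(\omega(B_i)+\omega(B_{i+1})\big).
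\]
Hence $u_{B_i}$ converges to a real number $\alpha$.

\emph{The centered averages have the same limit.} For small $r<d_0$, let
$i\ge1$ be the first index with $B_i\subset B(x,r)$. Since $0<d_i<r$, this index
tends to infinity as $r\to0$. Since $B_{i-1}\not\subset B(x,r)$, we get from
\eqref{size}
\[
r_i<r\le(1+M)d_{i-1}\le(1+M)^2d_i\le c\,r_i .
\]
Thus $\mu(B(x,r))\le c\,\mu(B_i)$ by \eqref{doubling}. Now \eqref{sub} and
\eqref{osc} give
\[
|u_{B(x,r)}-u_{B_i}|\le c\,\omega(B(x,r))
\le c\,\nu(B(x,\lambda r))^{1/Q}\longrightarrow0,
\]
and so $u_{B(x,r)}\to\alpha$ as $r\to0$.

Finally, define $\tilde u(x)=\lim_{r\to0}u_{B(x,r)}$ at all points where a
finite limit exists, and $\tilde u(x)=0$ elsewhere. By Lebesgue's theorem,
$\tilde u=u$ $\mu$-almost everywhere.
\end{proof}

\begin{remark}
Since $\omega(B(x,r))\to0$, we even have
$\dashint_{B(x,r)}|u-\tilde u(x)|\,d\mu\to0$ for $x\notin E$.
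\end{remark}

\begin{remark}
The form of $h$ was used only in the last inequality of \eqref{tail}. For a
general gauge, \eqref{count} gives $a_{2k}\le c\,(h(c2^{-mk})/k)^{1/Q}$. By the
integral test and the substitution $t=c2^{-ms}$, these bounds are summable if
\eqref{ours} holds. So Theorem A is true for all such gauges.
\end{remark}

\section{Appendix}

Here we prove Theorem B. In this section, constants $C$ depend only on $Q$.

\emph{The space.} Let $X=\mathbb{R}$ with $d(x,y)=|x-y|^{1/Q}$ and Lebesgue
measure. The balls are the bounded open intervals $J$, and $\diam(J)^Q=|J|$.
Thus $X$ is $Q$-doubling, and \eqref{PI} with $\lambda=1$ reads
\begin{equation}\label{line}
\omega(u,J)\le C\Big(\int_Jg^Q\,dx\Big)^{1/Q}.
\end{equation}
To obtain a chain for given $\lambda$, $x$ and $R$, put $\delta=\lambda^{-Q}/2$
and $t_i=2R^Q(1-\delta)^i$, and let $B_i=(x+(1-\delta)t_i,\,x+(1+\delta)t_i)$.
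Then $\lambda B_i=(x+t_i/2,\,x+3t_i/2)$, and $D_i=B_i\cap B_{i+1}$ is an
interval of length $\delta t_{i+1}$. Conditions (1)--(5) follow.

\emph{A Cantor set and a gauge.} Put $N_1=\ell_1=1$ and
\[
L_i=1+\big\lceil(N_i/i^Q)^{1/(Q-1)}\big\rceil,\qquad
N_{i+1}=2L_iN_i,\qquad \ell_{i+1}=2^{-L_i-2}\ell_i .
\]
Note that $L_i\ge2$ and $N_{i+1}\ge4N_i$. Generation $1$ consists of $[-1,1]$.
An interval $[z-\ell_i,z+\ell_i]$ of generation $i$ has as its children the
closed intervals of length $2\ell_{i+1}$ centered at $z\pm2^{-j}\ell_i$, where
$1\le j\le L_i$. We call $j$ the \emph{rank} of the child. Generation $i$ then
consists of $N_i$ disjoint intervals. Let $K$ be the resulting Cantor set, and
let $\sigma$ be the probability measure on $K$ that gives mass $1/N_i$ to each
interval of generation $i$.

Let $h(t)=\varphi(t^Q)$, where $\varphi(0)=0$, $\varphi=1$ on $[1,\infty)$,
$\varphi=1/N_i$ on $[2\ell_{i+1},\ell_i]$, and $\varphi$ is affine on each
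$[\ell_{i+1},2\ell_{i+1}]$. Then
\[
\int_0^1h(t)^{\frac1{Q-1}}\frac{dt}t\le\sum_i(L_i+2)N_i^{-\frac1{Q-1}}
\le\sum_i\Big(4N_i^{-\frac1{Q-1}}+i^{-\frac Q{Q-1}}\Big)<\infty .
\]
An interval $J$ with $2\ell_{i+1}<|J|\le2\ell_i$ meets at most two intervals of
generation $i$, so $\sigma(J)\le2/N_i\le2h(\diam J)$. Hence
\begin{equation}\label{mass}
H^h(F)\ge\sigma(F)/2\qquad\text{for all Borel sets }F.
\end{equation}
(If a strictly increasing gauge is wanted, $h(t)+t$ serves equally well.)

\emph{Staircase functions.} Fix $k\ge1$, and let $\sigma_k$ be normalized
Lebesgue measure on the union of the intervals of generation $k+1$. For
$i\le k$, let $s_i$ equal $1$ on the left halves and $-1$ on the right halves of
the intervals of generation $i$, and $0$ elsewhere. Put
\[
v_i(x)=N_{i+1}\int_{-\infty}^xs_i\,d\sigma_k .
\]
This continuous non-negative function vanishes outside the intervals of
generation $i$. Inside each of them, it rises by $1$ across every left child and
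falls by $1$ across every right child. Thus $j-1\le v_i\le j$ on the children of
rank $j$. Consequently $v_i$ differs by at most $2$ from $\sum_z\phi_z$, where
$z$ runs over the centers of generation $i$ and
\[
\phi_z(x)=\min\big\{L_i,\ \log_2^+(\ell_i/|x-z|)\big\}.
\]
Each $\phi_z$ is a truncated logarithm, and $\log|x|$ has bounded mean
oscillation \cite{JN61}, so $\omega(\phi_z,J)\le C$. An interval $J$ with
$|J|\le2\ell_i$ meets at most two of the supports of the $\phi_z$. A longer one
meets at most $C|J|/\ell_i$ of them, and $\int\phi_z\,dx\le C\ell_i$. In both
cases $\omega(v_i,J)\le C$. Moreover $\int v_i\,dx\le CN_i\ell_i\le C$, and the
variation of $v_i$ on $J$ is at most $N_{i+1}\sigma_k(J)$.

The function $U_k=\sum_{i=1}^kN_{i+1}^{-1/Q}v_i$ therefore satisfies
$\int U_k\,dx\le C$ and
\begin{equation}\label{Uk}
\omega(U_k,J)\le C\sum_iN_{i+1}^{-1/Q}\min\{1,N_{i+1}\sigma_k(J)\}
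\le C\sigma_k(J)^{1/Q}.
\end{equation}
For the last step, split the sum where $N_{i+1}\sigma_k(J)$ passes $1$; both
parts are dominated by geometric series.

For $x\in K$, let $j_i(x)$ be the rank of the interval of generation $i+1$ that
contains $x$. On $K$ we have
\[
U_k\ge S_k:=\sum_{i=1}^kN_{i+1}^{-1/Q}(j_i-1).
\]
Under $\sigma$, the $j_i$ are independent and uniformly distributed on
$\{1,\dots,L_i\}$. So $S_k$ is distributed symmetrically about its mean
\[
A_k=\frac12\sum_{i=1}^k\frac{L_i-1}{(2L_iN_i)^{1/Q}}
\ge\frac18\sum_{i=1}^k\Big(\frac{L_i^{Q-1}}{N_i}\Big)^{1/Q}
\ge\frac18\sum_{i=1}^k\frac1i,
\]
and hence $\sigma(\{U_k\ge A_k\})\ge1/2$.

\emph{The pair $(u,g)$.} For $p\ge1$ choose $k_p$ with $A_{k_p}\ge2^p$. Let
$v=\sum_p2^{-p}U_{k_p}$, and let $g^Q$ be the density of the probability measure
$\sum_p2^{-p}\sigma_{k_p}$. Then $v$ is integrable and lower semicontinuous, and
$g\in L^Q(X)$. By \eqref{Uk} and the concavity of $t^{1/Q}$, the pair $(v,g)$
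satisfies \eqref{line}. Let $F$ be the set of points at which $U_{k_p}\ge2^p$
for infinitely many $p$. Then $v=\infty$ on $F$ and $\sigma(F)\ge1/2$, so
$H^h(F)>0$ by \eqref{mass}.

Put $u=\sin v$ where $v$ is finite, and $u=0$ on the remaining null set. Since
the sine is $1$-Lipschitz,
\[
\omega(u,J)\le2\,\omega(v,J)\qquad\text{and}\qquad
|u_J-\sin(v_J)|\le\omega(v,J).
\]
In particular $(u,g)$ satisfies \eqref{line}. Let $x\in F$. As $r\to0$, the
continuous function $r\mapsto v_{B(x,r)}$ tends to infinity by lower
semicontinuity, while $\omega(v,B(x,r))\to0$ by \eqref{line}. Hence $u_{B(x,r)}$
has upper limit $1$ and lower limit $-1$. This proves Theorem B.\qed

\end{document}
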